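\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\op}{\mathrm{op}}
\allowdisplaybreaks

\begin{document}

\title[Affine projections of Lipschitz functions]{Affine projections of Lipschitz functions and Wasserstein symmetries of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B06, 46B20, 52A23, 49Q22}
\keywords{Affine approximation, isotropic convex bodies, Wasserstein distance, uniformly convex and smooth spaces, unitarily invariant norms.}

\begin{abstract}
In this paper we study the orthogonal projection onto the affine functions on the unit ball of an $n$-dimensional normed space. Hyt\"onen and Naor asked whether it increases Lipschitz constants by at most a universal factor. We show that it does not: the worst factor has order $n$, and this order is reached within Banach--Mazur distance $30$ of every space. We also find the exact order of the worst factor in several classes of norms. It is $n^{1/p-1/q}$ for $p$-uniformly smooth and $q$-uniformly convex norms, $\sqrt n$ for norms with an irreducible isometry group (along the powers of $2$), $\log^2n$ for unconditional norms and $\log n$ for symmetric norms. The question has a positive answer for $\ell_p^n$ and for all unitarily invariant matrix norms.
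\end{abstract}

\maketitle

\section{Introduction}

Let $X=(\R^n,\|\cdot\|)$ be a normed space. We denote by $\xi$ a random vector uniformly distributed on its unit ball $B_X$, and by $\Sigma$ the covariance matrix of $\xi$. If $Y$ is a Banach space and $f:B_X\to Y$ is integrable, the affine projection of $f$ is
$$
P_Xf(x)=\E f(\xi)+D_Xf(x),\qquad D_Xf(x)=\E\big[\langle\Sigma^{-1}\xi,x\rangle f(\xi)\big],\quad x\in\R^n.
$$
For $Y=\R$, $P_X$ is the orthogonal projection of $L^2(B_X)$ onto the affine functions. We write $\Lambda(X)$ for the least constant such that
$$
\|P_Xf\|_{\rm Lip}\le\Lambda(X)\|f\|_{\rm Lip}
$$
for every $Y$ and every Lipschitz function $f:B_X\to Y$, Lipschitz constants being taken with respect to $\|\cdot\|$. By the Hahn--Banach theorem it suffices to consider $Y=\R$. The number $\Lambda(X)$ depends only on the isometry class of $X$, and $\Lambda(X)\ge1$.

Dorronsoro (\cite{Do}) used projections of this kind to characterize potential spaces by local polynomial approximation. Hyt\"onen, Li and Naor (\cite{HLN}) applied them to the quantitative differentiation problem of Bates, Johnson, Lindenstrauss, Preiss and Schechtman (\cite{BJLPS}). There one needs to control the Lipschitz constant of the approximating affine map in order to pass from $L^p$ estimates to uniform ones. On Euclidean balls this control is perfect.

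\medskip
\noindent{\bf Theorem A} (\cite[Lemma 10]{HLN}). The affine projection associated with the Euclidean unit ball of $\R^n$ does not increase Lipschitz constants, whichever norm is used to measure them. In particular, $\Lambda(\ell_2^n)=1$.
\medskip

The proof of Theorem A uses the reflections of the Euclidean ball. In order to work with the balls of an arbitrary norm, Hyt\"onen and Naor (\cite{HN}) replaced $P_Xf$ by a Taylor polynomial of a heat evolute of $f$. They left open the following problem about $P_X$ itself (\cite[Question 19]{HN}, in the numbering of the arXiv version).

\medskip
\noindent{\bf Question.} Is $\Lambda(X)$ bounded by a universal constant?
\medskip

As they observed, this is a question about approximate symmetries of convex bodies. Suppose that $\Sigma=\sigma^2I$. For $x\ne0$, let $\nu_x^+$ and $\nu_x^-$ be the probability measures on $B_X$ with densities proportional to the positive and negative parts of $\langle x,\cdot\rangle$. Kantorovich--Rubinstein duality and (\ref{borell}) below give
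\begin{equation}\label{wass}
\Lambda(X)\sim\sup_{\|x\|=1}\frac{|x|}{\sigma}\,W_1(\nu_x^+,\nu_x^-),
\end{equation}
where $|\cdot|$ is the Euclidean norm and $W_1$ is the Wasserstein distance defined by $\|\cdot\|$. Thus one asks whether the two weighted halves into which a central hyperplane cuts $B_X$ are almost as close to each other as their barycenters.

If distances are measured with the Euclidean norm, the answer is positive. This follows from a recent estimate, which is a step in the proof of the Kannan--Lov\'asz--Simonovits conjecture presented by Bizeul, Klartag and Lehec.

\medskip
\noindent{\bf Theorem B} (\cite[Theorem 4.1]{BKL}). Let $\mu$ be a centered log-concave probability measure on $\R^n$ with identity covariance. Then, for every $x\in\R^n$ and $f\in H^1(\mu)$,
$$
\Big|\int\langle y,x\rangle f(y)\,d\mu(y)\Big|\le C|x|\Big(\int|\nabla f|^2d\mu\Big)^{1/2},
$$
where $C$ is a universal constant.
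\medskip

To our knowledge, no family of spaces with unbounded $\Lambda(X)$ was known. Our first result answers the Question in the negative, and shows that the elementary upper bound is the true order.

\begin{thm}\label{T1}
There exists $c>0$ such that the following assertions hold for every $n\ge3$.
\begin{enumerate}
\item[(i)] $\Lambda(X)\le4(n+2)$, for every $n$-dimensional normed space $X$.
\item[(ii)] If $X$ is $\R^n$ with the norm $\|x\|=\max\{\|x\|_1,\,n|x_1+2x_2|\}$, then $\Lambda(X)\ge cn$.
\item[(iii)] Every $n$-dimensional normed space is at Banach--Mazur distance at most $30$ from a space $X$ with $\Lambda(X)\ge cn$.
\end{enumerate}
\end{thm}

The ball in (ii) is a cross-polytope cut by a single slab. By (iii), bounds on type, cotype or the distance to $\ell_2^n$ do not improve the order $n$. Isometric hypotheses do improve it, and the remaining results say by how much.

Let $1\le p\le2\le q<\infty$. We say that $X$ is $p$-uniformly smooth with constant $S$ when
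$$
\frac{\|x+y\|^p+\|x-y\|^p}{2}\le\|x\|^p+S^p\|y\|^p,\quad x,y\in X,
$$
and $q$-uniformly convex with constant $T$ when
$$
\|x\|^q+T^{-q}\|y\|^q\le\frac{\|x+y\|^q+\|x-y\|^q}{2},\quad x,y\in X.
$$
These properties are equivalent to the corresponding power type estimates for the moduli of smoothness and convexity (\cite[Proposition 7]{BCL}). Every space is $1$-uniformly smooth with constant $1$.

\begin{thm}\label{T2}
Let $1<p\le2\le q<\infty$.
\begin{enumerate}
\item[(i)] If an $n$-dimensional space $X$ is $p$-uniformly smooth with constant $S$ and $q$-uniformly convex with constant $T$, then $\Lambda(X)\le C\,S\,T\,n^{1/p-1/q}$.
\item[(ii)] There exists a $p$-uniformly smooth and $q$-uniformly convex Banach space that contains, for every $n\ge3$, an $n$-dimensional subspace $X$ with $\Lambda(X)\ge c_{p,q}\,n^{1/p-1/q}$.
\end{enumerate}
\end{thm}

Next we consider norms with symmetries. A norm on $\R^n$ is called unconditional when it is invariant under changes of sign of the coordinates, and symmetric when it is also invariant under their permutations.

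\begin{thm}\label{T3}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] The supremum of $\Lambda(X)$ over the unconditional norms on $\R^n$ is comparable to $\log^2n$.
\item[(ii)] The supremum of $\Lambda(X)$ over the symmetric norms on $\R^n$ is comparable to $\log n$.
\item[(iii)] $\Lambda(\ell_p^n)\le C$, for every $1\le p\le\infty$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T4}
If the group of linear isometries of $X$ acts irreducibly on $\R^n$, then $\Lambda(X)\le C\sqrt n$. When $n$ is a power of $2$, there exists such a space with $\Lambda(X)\ge c\sqrt n$.
\end{thm}

A norm on the real or complex $m\times m$ matrices is unitarily invariant when it is a symmetric norm of the sequence of singular values. The Schatten norms are the main examples. In contrast with Theorem \ref{T3} (ii), no logarithm appears for these norms.

\begin{thm}\label{T5}
Let $X$ be the space of real or complex $m\times m$ matrices, regarded as a real vector space, with any unitarily invariant norm. Then $\Lambda(X)\le C$.
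\end{thm}

The rest of the paper contains the proofs. The polynomial lower bounds come from one mechanism. We look for a coordinate $t$ whose typical size is much smaller than its range on $B_X$, and a coordinate $y$ that fills a much larger part of its range, such that $\E[t\,|\,y]$ is not linear in $y$. The projection of a suitable function of $y$ alone then has a large slope in the direction of $t$. For the upper bounds in Theorems \ref{T3} and \ref{T5} we integrate by parts and write $D_Xf(x)$ as an average of directional derivatives of $f$. This is the method of Stein kernels (see \cite{Fa} and the references therein). Here the kernels have to be estimated as operators on $X$.

The letters $c$ and $C$ stand for positive universal constants, not necessarily the same each time, and $A\sim B$ means $cB\le A\le CB$. Since $\Lambda(X)\ge1$, lower bounds need only be proved for large $n$. We will use Borell's inequality (see \cite[Chapter 2]{BGVV}): for every linear functional $\ell$,
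\begin{equation}\label{borell}
(\E|\ell(\xi)|^r)^{1/r}\le Cr\,\E|\ell(\xi)|,\quad r\ge1.
\end{equation}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{Proof of Theorems \ref{T1} (i) and \ref{T2} (i)}
Let $f:B_X\to\R$ be $1$-Lipschitz. Since $\E\xi=0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
|D_Xf(x)|\le\langle\Sigma^{-1}x,x\rangle^{1/2}\big(\E|f(\xi)-M|^2\big)^{1/2},\quad M\in\R.
\end{equation}
Assume that $X$ is $p$-uniformly smooth with constant $S$, where $1\le p\le2$. We claim that
\begin{equation}\label{radius}
\langle\Sigma^{-1}x,x\rangle^{1/2}\le4S(n+2)^{1/p}\|x\|,\quad x\in\R^n.
\end{equation}
We argue as in the Hellinger version of the Cram\'er--Rao inequality. Let $\zeta$ have density $\rho$ proportional to $e^{-\|y\|^p}$. Then $\zeta$ is distributed as $W^{1/p}\xi$, where $W$ is independent of $\xi$ and has density proportional to $w^{n/p}e^{-w}$ on $(0,\infty)$. Note that $\E W^{2/p}\le(\E W^2)^{1/p}\le(n+2)^{2/p}$.

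Take $h$ with $S^p\|h\|^p=1/4$ and put $\rho_\pm(y)=\rho(y\mp h)$. By smoothness, $\sqrt{\rho_+\rho_-}\ge e^{-1/4}\rho$, so that $\int(\sqrt{\rho_+}-\sqrt{\rho_-})^2\le1/2$. Hence, for every linear functional $\ell$,
$$
4\ell(h)^2=\Big(\int\ell\,(\rho_+-\rho_-)\Big)^2\le\frac12\int\ell^2(\sqrt{\rho_+}+\sqrt{\rho_-})^2\le2\,\E\ell(\zeta)^2+2\ell(h)^2.
$$
Thus $\ell(h)^2\le\E\ell(\zeta)^2$ and, by homogeneity,
$$
|\ell(x)|\le4S(n+2)^{1/p}\|x\|\,(\E\ell(\xi)^2)^{1/2},\quad x\in\R^n.
$$
The choice $\ell=\langle\Sigma^{-1}x,\cdot\rangle$ proves (\ref{radius}). Theorem \ref{T1} (i) follows by taking $p=S=1$ and $M=f(0)$.

Suppose in addition that $X$ is $q$-uniformly convex with constant $T$, and let $M$ be a median of $f(\xi)$. We use the concentration inequality of Gromov and Milman (\cite{GM}), and recall its proof from \cite{ABV}. If $a,b\in B_X$, $f(a)\le M$ and $f(b)\ge M+r$, then $\|(a+b)/2\|^q\le1-(r/2T)^q$. By the Brunn--Minkowski inequality,
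$$
\mathbb P(f(\xi)\le M)\,\mathbb P(f(\xi)\ge M+r)\le\exp\Big(-\frac{2n}{q}\Big(\frac r{2T}\Big)^q\Big),\quad r>0.
$$
The same argument applies to $-f$. By integrating in $r$ we get
$$
\E|f(\xi)-M|^2\le16T^2\Big(\frac q{2n}\Big)^{2/q}\Gamma\Big(1+\frac2q\Big)\le CT^2n^{-2/q}.
$$
Together with (\ref{cs}) and (\ref{radius}), this proves Theorem \ref{T2} (i).

\subsection{Proof of Theorem \ref{T1} (ii) and (iii)}
We begin with a construction that will serve for both theorems. Let $1\le p\le2\le q\le\infty$, let $N$ be a norm on $\R^2$ and let $Z$ be any normed space of dimension $n-2\geq 1$. We put $\varepsilon=n^{1/q-1/p}$ and equip $X=\R\times\R\times Z$ with the norm
\begin{equation}\label{norm}
\|(t,y,z)\|=\Big\|\Big(y,\ \big(\|z\|_Z^p+N(t,\varepsilon y)^p\big)^{1/p}\Big)\Big\|_{\ell_q^2}.
\end{equation}
We also define the continuous function
$$
\Phi(u)=\frac{\int_\R s\,e^{-N(s,u)^p/p}\,ds}{\int_\R e^{-N(s,u)^p/p}\,ds},\quad u\in\R.
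$$
We are going to show that, if $\Phi(u)/u$ is not constant on $(0,1)$, then
\begin{equation}\label{lower}
\Lambda(X)\ge c_{N,p,q}\,n^{1/p-1/q},
\end{equation}
where $c_{N,p,q}>0$ does not depend on $n$ or $Z$.

Write $\xi=(t,y,z)$, $s_n=n^{1/p}t$ and $u_n=n^{1/q}y$. By integrating in $z$ we see that $(s_n,u_n)$ has density proportional to
$$
\Big(\Big(1-\frac{|u|^q}n\Big)_+^{p/q}-\frac{N(s,u)^p}{n}\Big)_+^{(n-2)/p}.
$$
When $q=\infty$, the first term inside the parentheses has to be read as $\mathbf 1_{[-1,1]}(u)$. This function does not depend on $Z$ and is dominated by $e^{-N(s,u)^p/(3p)}$. As $n\to\infty$, it converges to $e^{-|u|^q/q}e^{-N(s,u)^p/p}$, where again the first factor is $\mathbf 1_{[-1,1]}(u)$ when $q=\infty$. Let $(s_\infty,u_\infty)$ have density proportional to this limit. Then $\E[s_\infty\,|\,u_\infty]=\Phi(u_\infty)$.

Put $b_n=\E[s_nu_n]/\E u_n^2$, for $3\le n\le\infty$. By hypothesis, $\Phi(u)-b_\infty u$ has a constant nonzero sign on some open subinterval of $(0,1)$. We fix a nonzero, nonnegative, $1$-Lipschitz function $g$ supported in that subinterval. Dominated convergence leads to
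$$
\alpha_n:=\frac{\E[g(u_n)(s_n-b_nu_n)]}{\E(s_n-b_nu_n)^2}\longrightarrow\frac{\E[g(u_\infty)(\Phi(u_\infty)-b_\infty u_\infty)]}{\E(s_\infty-b_\infty u_\infty)^2}\ne0.
$$
The function $f(t,y,z)=n^{-1/q}g(n^{1/q}y)$ is $1$-Lipschitz on $X$. Since $B_X$ is invariant under $z\mapsto-z$, the linear functions of $z$ are orthogonal to all functions of $(t,y)$. Hence $P_Xf$ is the projection of $f$ onto the span of the mutually orthogonal functions $1$, $u_n$ and $s_n-b_nu_n$. It follows that
$$
D_Xf(1,0,0)=n^{1/p-1/q}\alpha_n.
$$
As $\|(1,0,0)\|=N(1,0)$, (\ref{lower}) is established.

We now take $p=1$, $q=\infty$ and $N(s,u)=|s|+|u-2s|$. For $u>0$, splitting the integrals at $s=0$ and $s=u/2$, we obtain
$$
\int_\R e^{-N(s,u)}ds=\frac43e^{-u/2}-\frac23e^{-u},\qquad\int_\R se^{-N(s,u)}ds=\Big(\frac{2u}3-\frac89\Big)e^{-u/2}+\frac89e^{-u}.
$$
Therefore
$$
\Phi(u)=\frac{3u-4+4e^{-u/2}}{6-3e^{-u/2}},\quad u>0.
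$$
The function $\Phi(u)/u$ is analytic on $(0,\infty)$, and tends to $1/3$ at $0$ and to $1/2$ at infinity. So it is not constant on $(0,1)$. By (\ref{lower}), the norm
\begin{equation}\label{norm1}
\|(t,y,z)\|=\max\big\{|y|,\ \|z\|_Z+|t|+|y/n-2t|\big\}
\end{equation}
satisfies $\Lambda(X)\ge cn$, for every $Z$. Assertion (ii) is the case $Z=\ell_1^{n-2}$, $t=x_2$ and $y=n(x_1+2x_2)$.

To prove (iii), let $X_0$ be an $n$-dimensional normed space and $Z$ a subspace of codimension $2$. We lift an Auerbach basis of $X_0/Z$ to unit vectors $e,e'\in X_0$. If $x=te+ye'+z$ with $z\in Z$, then $|t|,|y|\le\|x\|_{X_0}$ and $\|z\|_{X_0}\le3\|x\|_{X_0}$. Put $A=|t|+|y|+\|z\|_{X_0}$. Then $\|x\|_{X_0}$ lies between $A/5$ and $A$, while (\ref{norm1}) lies between $A/2$ and $3A$. This proves (iii).

\medskip
\noindent{\bf Remark.} In (\ref{wass}) we always have $W_1(\nu_x^+,\nu_x^-)\le2$ and, by (\ref{radius}), $|x|/\sigma\le4(n+2)$. For the norms (\ref{norm1}) there is therefore a unit vector $x$ for which both bounds are attained up to constants. For this $x$ the Wasserstein distance is comparable to the diameter of $B_X$, whereas the distance between the barycenters is of order $1/n$.

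\subsection{Proof of Theorem \ref{T2} (ii)}
Fix a nonzero function $0\le\psi\in C_c^\infty(0,1)$, extended by zero to $\R$. The function $u^2\psi(s/u)$, taken to be $0$ when $u=0$, is even on $\R^2$, homogeneous of degree $2$ and smooth outside the origin. We define
$$
N(s,u)^2=s^2+u^2+\eta\,u^2\psi(s/u),
$$
where $\eta>0$ is so small that the Hessian of $N^2$ lies between $I$ and $3I$ outside the origin. Then $N$ is a norm, and $E=(\R^2,N)$ is $2$-uniformly smooth and $2$-uniformly convex. For $u>0$, we have
$$
\int_\R se^{-N(s,u)^p/p}ds=\int_0^us\big(e^{-N(s,u)^p/p}-e^{-(s^2+u^2)^{p/2}/p}\big)ds\in[-u^2/2,0).
$$
Thus $\Phi(u)/u$ is negative and tends to $0$ as $u\to0^+$. Hence (\ref{lower}) holds.

We choose $Z=\ell_2^{n-2}$ in (\ref{norm}). Then $X$ is isometric to a subspace of $\R\oplus_q(Z\oplus_pE)$, and so to a subspace of $\ell_q(\ell_p(F))$, where $F=\ell_2\oplus_2E$. The space $F$ is $2$-uniformly smooth and $2$-uniformly convex. According to Figiel (\cite{Fi}), if $G$ is $p_0$-uniformly smooth and $q_0$-uniformly convex and $1<r<\infty$, then $\ell_r(G)$ is $\min\{p_0,r\}$-uniformly smooth and $\max\{q_0,r\}$-uniformly convex. We conclude that $\ell_q(\ell_p(F))$ has the required properties.

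\section{Proof of Theorem \ref{T3}}

Let $X$ be unconditional. Then $\Sigma$ is diagonal, with entries $\sigma_i^2=\E\xi_i^2$. For $y\in B_X$, let $h_i(y)$ be half the length of the chord of $B_X$ through $y$ parallel to the $i$-th axis, and put
$$
\tau_i(y)=\frac{h_i(y)^2-y_i^2}2\ge0.
$$
Given the other coordinates, $\xi_i$ is uniform on $[-h_i,h_i]$. Hence $\E h_i^r=(r+1)\E|\xi_i|^r$. Integration by parts on the chords shows that, for every real Lipschitz function $f$,
\begin{equation}\label{stein}
D_Xf(x)=\sum_{i=1}^n\frac{x_i}{\sigma_i^2}\,\E\big[\tau_i(\xi)\,\partial_if(\xi)\big].
\end{equation}
Since $f$ is differentiable almost everywhere and the norm is unconditional, we deduce that
\begin{equation}\label{steinbound}
\Lambda(X)\le\sup_{\|x\|\le1}\E\Big\|\Big(\frac{x_i\tau_i}{\sigma_i^2}\Big)_{i=1}^n\Big\|\le\E\max_i\frac{\tau_i}{\sigma_i^2}.
\end{equation}

\subsection{Proof of Theorem \ref{T3} (i)}
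By (\ref{borell}), $(\E h_i^r)^{1/r}\le Cr\sigma_i$. With $r=\max\{2,\log n\}$, (\ref{steinbound}) gives
$$
\Lambda(X)\le\Big(\sum_{i=1}^n\E(h_i/\sigma_i)^r\Big)^{2/r}\le Cr^2n^{2/r}\le C\log^2n.
$$

For the lower bound, let $n$ be large and set
$$
k=\lfloor n^{1/7}\rfloor,\qquad a=k(k+1),\qquad\bar\rho=\frac{a+1}{n+1},\qquad\varepsilon=2\bar\rho\le6k^{-5}.
$$
We write the points of $\R^n$ as $w=(t_1,y_1,\dots,t_k,y_k,z)$, with $t_j\in\R$, $y_j\in\R^k$ and $z\in\R^{n-a}$. We consider the unconditional norms
$$
\|w\|_0=|z|+\max_j\big(|t_j|+\varepsilon\|y_j\|_1\big),\qquad\|w\|=\max\big\{\|w\|_0,\ \max_j\|y_j\|_1\big\}.
$$
Let $X=(\R^n,\|\cdot\|)$, and let $\mathbb P_0$ and $\E_0$ refer to the uniform measure on the unit ball of $\|\cdot\|_0$, which contains $B_X$. We introduce the variables $\rho$, $H_j$ and $U_j$ through
$$
\rho=1-|z|,\qquad\varepsilon\|y_j\|_1=\rho(1-H_j),\qquad t_j=\rho H_jU_j.
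$$
Under $\mathbb P_0$ all of them are independent. The variable $\rho$ has density proportional to $\rho^a(1-\rho)^{n-a-1}$ on $(0,1)$, so its mean is $\bar\rho$ and its variance is at most $\bar\rho^2/(a+1)$. Each $U_j$ is uniform on $[-1,1]$. Each $H_j$ has density $k(k+1)h(1-h)^{k-1}\le k+1$ on $(0,1)$, and
$$
\E_0H_j^2\le\frac6{k^2},\qquad\mathbb P_0\Big(H_j\ge\frac{\log k}{2k}\Big)\ge\Big(1-\frac{\log k}{2k}\Big)^k\ge\frac1k.
$$
Let $G$ be the event on which
$$
\bar\rho/2\le\rho\le2\bar\rho,\qquad\max_jH_j\ge\frac{\log k}{2k},\qquad\min_{i\ne j}|H_i-H_j|>2\varepsilon.
$$
These conditions fail with probabilities at most $4/(a+1)$, $1/e$ and $2k^2(k+1)\varepsilon$, respectively. Thus $\mathbb P_0(G)\ge1/2$. On $G$ we have $\|y_j\|_1\le\rho/\varepsilon\le1$, so $G\subset B_X$. In particular, the common variance $\sigma^2$ of the coordinates $t_j$ on $B_X$ satisfies
$$
\sigma^2\le2\,\E_0t_1^2\le C\bar\rho^2/k^2.
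$$

Take the $2$-Lipschitz function $f(w)=\max_j(t_j-\|y_j\|_1)$, and let $x$ be the vector with $t_1=\dots=t_k=1$ and all other coordinates zero. Then $\|x\|=1$, and all the integrands in (\ref{stein}) are nonnegative. The half chord of $B_X$ in the direction of $t_j$ is $\rho H_j$. Moreover,
$$
t_j-\|y_j\|_1=\frac\rho\varepsilon\,(H_j+\varepsilon H_jU_j-1).
$$
Hence, on $G$, the maximum defining $f$ is attained only at the index $j_*$ of the largest $H_j$. Since $G$ and $j_*$ do not depend on $U_1,\dots,U_k$, (\ref{stein}) leads to
$$
D_Xf(x)\ge\frac1{2\sigma^2}\,\E_0\big[\mathbf 1_G\,\rho^2H_{j_*}^2(1-U_{j_*}^2)\big]\ge c\log^2k\ge c\log^2n.
$$

\subsection{Proof of Theorem \ref{T3} (ii)}
Assume that $X$ is symmetric, so that all the $\sigma_i$ are equal to some $\sigma$. Let $y\in B_X$ and $i\ne j$, with $|y_i|\le|y_j|$. Then
\begin{equation}\label{chords}
h_i(y)\le h_j(y)\qquad\text{and}\qquad h_j(y)-|y_j|\le h_i(y)-|y_i|.
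\end{equation}
Indeed, consider the planar section of $B_X$ obtained by fixing the other coordinates. It contains $(h_i,|y_j|)$, hence $(|y_j|,h_i)$, and hence $(|y_i|,h_i)$. This is the first inequality. If $\delta=h_j-|y_j|$, the section also contains $(|y_i|,|y_j|+\delta)$ and $(|y_j|+\delta,|y_i|)$. The point $(|y_i|+\delta,|y_j|)$ lies on the segment joining them, and the second inequality follows.

We compare each index $i$ with the index $1$. If $|y_i|\le|y_1|$, then $\tau_i\le h_1^2/2$. Otherwise (\ref{chords}) gives $h_i\le|y_i|+h_1$, so that $\tau_i\le h_1^2/2+h_1|y_i|$. By (\ref{borell}), $\E\|\xi\|_\infty^2\le C\sigma^2\log^2n$. From (\ref{steinbound}) and the Cauchy--Schwarz inequality we get
$$
\Lambda(X)\le\sigma^{-2}\,\E\big[h_1^2/2+h_1\|\xi\|_\infty\big]\le C\log n.
$$

For the lower bound, let $n$ be large, $\lambda=5(\log n)/n$, $k=\lfloor1/\lambda\rfloor$ and
$$
\|y\|=\max\{\|y\|_1,\|y\|_\infty/\lambda\}.
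$$
A uniform point of the ball of $\ell_1^n$ can be written as $y_i=\epsilon_iE_i/\sum_{l=1}^{n+1}E_l$, with independent random signs $\epsilon_i$ and standard exponential variables $E_i$ (see \cite{BGMN}). Let $G$ be the event on which
$$
\frac n2\le\sum_{l=1}^{n+1}E_l\le2n,\qquad\max_{i\le n}E_i\le2\log n,\qquad\max_{j\le k}\epsilon_jE_j\ge\frac{\log n}2,\qquad1\le E_{n+1}\le2.
$$
Its probability tends to $e^{-1}-e^{-2}>1/5$. Put $\delta=1-\|y\|_1$. On $G$ we have $\delta\ge1/(2n)$ and $|y_i|+\delta\le(4\log n+4)/n\le\lambda$. Therefore, on $G$, $y\in B_X$, $h_i=|y_i|+\delta$ and $\tau_i\ge|y_i|\delta$. It also follows that $\sigma^2\le5\,\E y_1^2\le10/n^2$.

The function $f(y)=\lambda^{-1}\max_{j\le k}y_j$ is $1$-Lipschitz, and $x=\lambda(e_1+\dots+e_k)$ belongs to $B_X$. Again the integrands in (\ref{stein}) are nonnegative, and we obtain
$$
D_Xf(x)\ge\sigma^{-2}\,\E\big[\mathbf 1_G\,\delta\max_{j\le k}y_j\big]\ge c\log n.
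$$

\subsection{Proof of Theorem \ref{T3} (iii)}
If $1\le p\le2$, the first inequality in (\ref{steinbound}), Jensen's inequality and (\ref{borell}) give
$$
\Lambda(\ell_p^n)\le\sigma^{-2}(\E\tau_1^p)^{1/p}\le\sigma^{-2}(\E h_1^4)^{1/2}\le C.
$$
If $2\le p<\infty$, put $\delta=1-\|y\|_p^p$. Then $h_i^2=(|y_i|^p+\delta)^{2/p}$ lies between $\delta^{2/p}$ and $y_i^2+\delta^{2/p}$. Hence $\max_i\tau_i\le\delta^{2/p}/2$ and $\sigma^2=\E h_1^2/3\ge\E\delta^{2/p}/3$, so that $\Lambda(\ell_p^n)\le3/2$. The same bound holds for $p=\infty$, because then $h_i=1$.

\section{Proofs of Theorems \ref{T4} and \ref{T5}}

\subsection{Proof of Theorem \ref{T4}}
Choose coordinates in which $\Sigma=I$. The isometries of $X$ preserve the law of $\xi$, so they are orthogonal. They also preserve the John ellipsoid of $B_X$, which by irreducibility is a Euclidean ball, say of radius $r$. Then $|x|\le r\sqrt n$ on $B_X$, and $|\nabla f|\le1/r$ for every $1$-Lipschitz function $f$. Theorem B yields $\Lambda(X)\le C\sqrt n$.

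We now construct the example. Let $n=2m$ and $m=2^k$, and index the coordinates of $\R^m$ by $\mathbb F_2^k$. The Walsh matrix $H=m^{-1/2}((-1)^{a\cdot b})_{a,b}$ is symmetric and orthogonal. We define the orthogonal map
$$
J(u,v)=(Hv,-Hu),\quad u,v\in\R^m.
$$
Let $\mathcal P$ be the group of matrices generated by the translations of $\mathbb F_2^k$ and the multiplications by its characters. Then $H\mathcal PH=\mathcal P$, and only the scalar matrices commute with $\mathcal P$. Let $\mathcal G$ be the group generated by
$$
(u,v)\mapsto(Au,HAHv),\quad A\in\mathcal P,\qquad\text{and}\qquad(u,v)\mapsto(v,-u).
$$
It consists of signed permutations that commute with $J$, and it is transitive on the $n$ coordinate axes. It is also irreducible. Indeed, a symmetric matrix that commutes with the first family of maps has the form $\left(\begin{smallmatrix}aI&bH\\bH&a'I\end{smallmatrix}\right)$, and commutation with the last map forces $b=0$ and $a=a'$.

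Let $\nu$ be the probability measure on $[-1,1]$ with density proportional to $e^{-s^2}$. We put $g(s)=s^3-bs$, where $b\in(0,1)$ is determined by $\int sg(s)\,d\nu(s)=0$. On $[-1,1]$ we have $|g(s)|\le|s|$, $|g'|\le3$ and $|g''|\le6$. Fix a smooth odd function $\chi_1$ with $0\le\chi_1'\le1$ that is the identity on $[0,1]$ and is constant on $[2,\infty)$. For a large number $R$, to be chosen later, put $\chi(t)=R\chi_1(t/R)$. Then
\begin{equation}\label{chi}
|\chi(t)|\le\min\{|t|,2R\},\qquad|\chi(t)-t|\le t^4/R^3,\qquad\chi(t)^2\ge t^2-t^4/R^2.
\end{equation}
On the cube $Q=[-1,1]^n$ we define the even and $\mathcal G$-invariant function
$$
V(y)=\sum_{i=1}^ng(y_i)\,\chi((Jy)_i).
$$
It satisfies $|V(y)|\le|y|^2$, $|\nabla V|\le4\sqrt n$ and $\|\nabla^2V\|_{\op}\le C_0R$, for a universal constant $C_0\ge2$. We set $\varepsilon=1/(C_0R)$ and $\Psi(y)=|y|^2+\varepsilon V(y)$. Then, on $Q$,
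$$
\nabla^2\Psi\ge I,\qquad|\nabla\Psi|\le4\sqrt n,\qquad\tfrac12|y|^2\le\Psi(y)\le\tfrac32|y|^2.
$$
Let $\mu$ be the probability measure on $Q$ with density $e^{-\Psi}/\mathcal Z$. We claim that there is a universal constant $c_1>0$ such that, for all $R$ larger than a universal constant,
\begin{equation}\label{gibbs}
\E_\mu V\le-c_1\varepsilon n.
\end{equation}

By the Gibbs variational principle, $\mu$ minimizes $\varepsilon\E_\pi V+\mathrm{Ent}(\pi)$ among all probability measures $\pi$ on $Q$, where $\mathrm{Ent}\geq 0$ is the relative entropy with respect to $\nu^{\otimes n}$. We test this with the following measure $\pi$. First take $v$ with law $\nu^{\otimes m}$ and put $t=Hv$. Given $v$, take $u_1,\dots,u_m$ independent, with $u_i$ having law
$$
\Big(1-\frac\varepsilon2\,\chi(t_i)g(s)\Big)d\nu(s).
$$
This is a probability measure because $g$ is odd and $\varepsilon R\le1/2$. It has mean zero by the choice of $b$. Thus $t_i$, and also $(Hu)_i$ conditionally on $v$, is a sum of $m$ independent centered variables bounded by $m^{-1/2}$, and so its fourth moment is at most $3$. From (\ref{chi}) we get
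$$
\Theta:=\sum_{i=1}^m\E_\pi\chi(t_i)^2\ge m\Big(\int s^2d\nu-\frac3{R^2}\Big),\qquad\big|\E_\pi[\chi((Hu)_i)\,|\,v]\big|\le\frac3{R^3}.
$$
Write $\gamma=\int g^2d\nu$. Since $V(u,v)=\sum_ig(u_i)\chi(t_i)-\sum_ig(v_i)\chi((Hu)_i)$, we have
$$
\E_\pi V\le-\frac\varepsilon2\gamma\Theta+\frac{3m}{R^3}.
$$
The inequality $(1+s)\log(1+s)\le s+s^2$ gives $\mathrm{Ent}(\pi)\le\varepsilon^2\gamma\Theta/4$. Hence
$$
\E_\mu V\le\E_\pi V+\frac{\mathrm{Ent}(\pi)}\varepsilon\le-\frac\varepsilon4\gamma\Theta+\frac{3C_0\varepsilon m}{R^2},
$$
and (\ref{gibbs}) follows.

Next we pass from $\mu$ to a convex body. Put $\theta=\E_\mu\Psi+6\sqrt n$, and let $X$ be the space whose unit ball is
$$
B_X=\{y\in Q:\Psi(y)\le\theta\}.
$$
The isometry group of $X$ contains $\mathcal G$, so it is irreducible. Also $\Sigma=\sigma^2I$, with $\sigma\le1$.

As $\nabla^2\Psi\ge I$ on the convex set $Q$, $\mu$ has Gaussian concentration (see \cite{BL}): if $|\nabla F|\le\lambda$, then $\E_\mu e^{s(F-\E_\mu F)}\le e^{s^2\lambda^2/2}$, for every $s\in\R$. In particular, the variance of $\Psi$ is at most $16n$, and $\mu(\theta-12\sqrt n\le\Psi\le\theta)\ge1/2$. It follows that $\mathrm{vol}(B_X)\ge\frac12\mathcal Ze^{\theta-12\sqrt n}$. Therefore the law of $\xi$ is at most $2e^{12\sqrt n}\mu$. By Jensen's inequality,
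$$
s\big(\E V(\xi)-\E_\mu V\big)\le\log2+12\sqrt n+8s^2n,\quad s>0.
$$
With $s=n^{-1/4}$ and (\ref{gibbs}), this gives $\E V(\xi)\le-c_1\varepsilon n+21n^{3/4}$.

By the invariance under $\mathcal G$, the $n$ terms of $V(\xi)$ have the same expectation. Furthermore, $\E(J\xi)_1^4\le C$ by (\ref{borell}). Using (\ref{chi}) once more, we obtain
$$
\E[g(\xi_1)(J\xi)_1]\le-c_1\varepsilon+21n^{-1/4}+CR^{-3}\le-c_1\varepsilon/2,
$$
where we first fix $R$ as a large universal constant and then take $n$ large.

Finally, let $\eta^2=\min\{1,c_1\varepsilon/2\}$ and $x=\eta\sqrt m\,J^{T}e_1$. The coordinates of $x$ are $0$ or $\pm\eta$, and
$$
\Psi(x)\le\eta^2n\le\tfrac12|\E_\mu V|\le\tfrac12\E_\mu|y|^2\le\theta.
$$
Thus $x\in B_X$. The function $f(y)=g(y_1)/3$ is $1$-Lipschitz on $B_X$, because $B_X\subset Q$. We conclude that
$$
\Lambda(X)\ge|D_Xf(x)|=\frac{\eta\sqrt m}{3\sigma^2}\,\big|\E[g(\xi_1)(J\xi)_1]\big|\ge c\sqrt n.
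$$

\subsection{Proof of Theorem \ref{T5}}
Let $\beta=1$ in the real case and $\beta=2$ in the complex case, so that $n=\beta m^2$. By Theorem \ref{T1} (i) and its proof, we can assume that $m\ge3$. We normalize the norm by $\|I\|=1$ and use the inner product $\langle a,b\rangle=\mathrm{Re}\,\mathrm{tr}(ab^*)$. The law of $\xi$ is invariant under permutations of the rows and columns and under their multiplication by unimodular scalars. Hence $\Sigma=\sigma^2I$, with $\sigma^2=\E|\xi|^2/n$.

Let $\{A_\alpha\}$ be an orthonormal basis of the skew-adjoint matrices. Then $\sum_\alpha A_\alpha^2=-\kappa I$, where $\kappa=(m-1)/2$ if $\beta=1$ and $\kappa=m$ if $\beta=2$. The law of $\xi$ is invariant under $y\mapsto e^{sA_\alpha}y$, so $\E\langle\nabla F(\xi),A_\alpha\xi\rangle=0$, for every Lipschitz function $F$. We apply this to $F(y)=f(y)\langle A_\alpha y,x\rangle$ and sum in $\alpha$ to get
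$$
\kappa\,\E[\langle\xi,x\rangle f(\xi)]=\E\Big\langle\nabla f(\xi),\sum_\alpha\langle A_\alpha,x\xi^*\rangle A_\alpha\xi\Big\rangle=\frac12\,\E\big\langle\nabla f(\xi),(x\xi^*-\xi x^*)\xi\big\rangle.
$$
Unitarily invariant norms satisfy $\|x^*\|=\|x\|$ and $\|axb\|\le\|a\|_{\op}\|x\|\|b\|_{\op}$ (\cite[Chapter IV]{Bh}). Therefore
\begin{equation}\label{casimir}
\Lambda(X)\le\frac{\E\|\xi\|_{\op}^2}{\kappa\sigma^2}\le4m\,\frac{\E\|\xi\|_{\op}^2}{\E|\xi|^2}.
\end{equation}

The ball $B_X$ contains the unit ball of the operator norm. The volume of the latter is at least that of a Euclidean ball of radius $c\sqrt m$ (\cite{SR}). Thus $\mathbb P(|\xi|\le c\sqrt m/2)\le2^{-n}$, and $\E|\xi|^2\ge cm$. In view of (\ref{casimir}), it only remains to show that
\begin{equation}\label{opnorm}
\E\|\xi\|_{\op}^2\le C.
\end{equation}

We use the same symbol $\|\cdot\|$ for the symmetric norm on $\R^m$ that defines $X$. For $s\in[0,\infty)^l$, put
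$$
w_l(s)=\prod_{i<j}|s_i^2-s_j^2|^\beta\prod_is_i^{\beta-1}.
$$
The singular values of $\xi$ have density $w_m/\mathcal Z$ on $\{s_1\ge\dots\ge s_m\ge0,\ \|s\|\le1\}$, where $\mathcal Z$ now denotes the integral of $w_m$ over this set (see \cite{SR}). Averaging over permutations shows that $\sum_is_i\le m$ there. The density of $s_1=\|\xi\|_{\op}$ is
$$
\varrho(t)=\frac1{\mathcal Z}\int_{\Omega_t}w_m(t,a)\,da,\qquad\Omega_t=\{a:\ t\ge a_1\ge\dots\ge a_{m-1}\ge0,\ \|(t,a)\|\le1\}.
$$
It vanishes for $t>m$. Fix $2\le t\le m$. We will replace the singular value $t$ by a small one, and use the room thus gained to spread out the others. We define
$$
\phi(u)=u+\frac{u(t-u)}{2m},\quad0\le u\le t.
$$
Note that $\phi(u)\ge u$ and $\phi'(u)\ge1/2$. We write $\phi(a)=(\phi(a_1),\dots,\phi(a_{m-1}))$.

Let $a\in\Omega_t$ and $v\in[0,1]$. Since $\sum_ia_i\le m$, we have
$$
\sum_{i\le l}\big(\phi(a_i)-a_i\big)\le\frac{t-a_l}2,\quad1\le l\le m-1.
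$$
Consequently, both $\sum_{i\le l}\phi(a_i)$, for $l\le m-1$, and $v+\sum_{i<l}\phi(a_i)$, for $l\le m$, are at most $t+\sum_{i<l}a_i$. This means that $(\phi(a),v)$ is weakly majorized by $(t,a)$. By Ky Fan's dominance theorem (\cite[Chapter IV]{Bh}), $\|(\phi(a),v)\|\le1$. The map that sends $(a,v)$ to the decreasing rearrangement of $(\phi(a),v)$ is at most $m$ to one, and its Jacobian is at least $2^{-m}$ in absolute value. Hence
\begin{equation}\label{Z}
\mathcal Z\ge\frac{2^{-m}}m\int_{\Omega_t}\int_0^1w_m(\phi(a),v)\,dv\,da.
\end{equation}

The integral $\int_0^1\log|v^2-b^2|\,dv$ is bounded below uniformly in $b\ge0$. By Jensen's inequality,
\begin{equation}\label{Z1}
\int_0^1w_m(\phi(a),v)\,dv\ge e^{-Cm}\,w_{m-1}(\phi(a)).
\end{equation}
On the other hand, for $i<j$,
$$
\phi(a_i)-\phi(a_j)=(a_i-a_j)(1+r_{ij}),\qquad r_{ij}=\frac{t-a_i-a_j}{2m}\in\Big[-\frac12,\frac12\Big].
$$
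We have $\log(1+r)\ge r/2$ on $[0,1/2]$ and $\log(1+r)\ge2r$ on $[-1/2,0]$. In both cases $\log(1+r_{ij})\ge t/(4m)-(a_i+a_j)/m$. As $m\ge3$, it follows that
$$
\sum_{i<j}\log(1+r_{ij})\ge\frac{t(m-1)(m-2)}{8m}-m\ge\frac{tm}{36}-m.
$$
By using also that $\phi(a_i)\ge a_i$ and that $w_m(t,a)\le t^{4m}w_{m-1}(a)$, we get
\begin{equation}\label{Z2}
w_{m-1}(\phi(a))\ge e^{tm/36-2m}\,w_{m-1}(a)\ge e^{tm/36-2m}\,t^{-4m}\,w_m(t,a).
\end{equation}
From (\ref{Z}), (\ref{Z1}) and (\ref{Z2}) we deduce that
$$
\varrho(t)\le\big(Ct^4e^{-t/36}\big)^m,\quad t\ge2.
$$
Thus $\varrho(t)\le e^{-t/72}$ for all $t$ larger than a universal constant. This proves (\ref{opnorm}), and with it Theorem \ref{T5}.

\medskip
\noindent{\bf Remark.} We do not know whether the counterpart of Theorem \ref{T1} (iii) holds, that is, whether every finite dimensional normed space lies within a universal Banach--Mazur distance of a space $X$ with $\Lambda(X)\le C$.

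\end{document}
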